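\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bx}{\mathbf{x}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{On the higher correlations of fractional parts of $n^2\alpha$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $W$ be the number of the points $\alpha,4\alpha,\dots,N^2\alpha$ modulo $1$ that fall in a random interval of length $L/N$. Technau and Walker showed that, for almost all $\alpha$, the third moment of $W$ is asymptotic to $L^3$ once $L>N^{1/4+\eps}$. Lutsko treated the $k$th moment for $L>N^{(k-2)/(2k-2)+\eps}$.

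For almost all $\alpha$ we lower these thresholds to $(\log N)^{1+\eps}$ for the third moment, $(\log N)^{3+\eps}$ for the fourth, $N^{1/12+\eps}$ for the fifth, and $N^{(2k-9)/(6k-9)+\eps}$ for every $k\ge6$. The same ranges hold for the correlation functions. We also show that \emph{every} interval of length at least $N^{-2/3+\eps}$ receives asymptotically its share of the points. The proofs combine a dilation argument, which amplifies the probability of a large cluster, with a count of points on a family of quadric surfaces.
\end{abstract}
\maketitle

\section{Introduction}

Let $\alpha\in[0,1]$ be typical in the sense of Lebesgue measure. We study how evenly the first $N$ terms of the sequence $\alpha n^2 \bmod 1$ are spread among short arcs of $\T=\R/\Z$.

The classical information comes from the discrepancy. By a theorem of Erd\H{o}s and Koksma \cite{EK49}, for almost all $\alpha$ and uniformly over arcs $I$,
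\begin{equation}\label{eq:disc}
|\{n\le N:\alpha n^2\bmod 1\in I\}|=N|I|+O_{\alpha,\eps}(N^{1/2+\eps}).
\end{equation}
The exponent $1/2$ cannot be lowered \cite{AL16}, and \eqref{eq:disc} gives no asymptotic formula for arcs shorter than $N^{-1/2}$. To look at smaller scales, let $Y$ be uniformly distributed on $\T$, and for $0<L\le N$ put
\[
W_{\alpha,L,N}=|\{n\le N:\alpha n^2\in[Y,Y+L/N]\bmod 1\}|.
\]
This random variable has mean $L$. It is expected to behave as it would for $N$ independent uniform points.

\begin{Conjecture}[Rudnick--Sarnak \cite{RS98}]\label{conj}
For almost all $\alpha$ and each fixed $L>0$, the law of $W_{\alpha,L,N}$ tends to the Poisson law of mean $L$ as $N\to\infty$.
\end{Conjecture}

Rudnick and Sarnak confirmed the second moment: $\E W_{\alpha,L,N}^2\to L^2+L$ for almost all $\alpha$. When $L\to\infty$, the random model predicts for each fixed $k$ that
\begin{equation}\label{eq:goal}
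\E W_{\alpha,L,N}^k=(1+o(1))L^k.
\end{equation}
This follows from \eqref{eq:disc} if $L\ge N^{1/2+\eps}$. The first improvement, for $k=3$, is the main theorem of Technau and Walker. Lutsko then extended it to all $k$.

\begin{Theorem}[Technau--Walker \cite{TW}, Lutsko \cite{Lu}]\label{thm:old}
Let $k\ge3$ and $\eps>0$. For almost all $\alpha$, the formula \eqref{eq:goal} holds for $N^{\frac{k-2}{2k-2}+\eps}<L\le N$.
\end{Theorem}

Our main result extends this range for every $k$. For $k=3$ and $k=4$ it removes the power of $N$ altogether. Define
\[
L_{k,\eps}(N)=\begin{cases}
(\log N)^{1+\eps}&\text{if }k=3,\\
(\log N)^{3+\eps}&\text{if }k=4,\\
N^{1/12+\eps}&\text{if }k=5,\\
N^{\frac{2k-9}{6k-9}+\eps}&\text{if }k\ge6.
\end{cases}
\]

\begin{Theorem}[Main Theorem]\label{thm:main}
Let $k\ge3$ be an integer and let $\eps>0$. For almost all $\alpha\in[0,1]$ we have, as $N\to\infty$ and uniformly for $L_{k,\eps}(N)\le L\le N$,
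\[
\E|W_{\alpha,L,N}-L|^k=o(L^k),\qquad\text{and hence}\qquad \E W_{\alpha,L,N}^k=(1+o(1))L^k.
\]
\end{Theorem}

The exponents of $N$ in the two thresholds compare as follows.
\[
\begin{array}{l|cccccc}
k&3&4&5&6&7&\to\infty\\ \hline
\text{Theorem \ref{thm:old}}&1/4&1/3&3/8&2/5&5/12&1/2\\
\text{Theorem \ref{thm:main}}&0&0&1/12&1/9&5/33&1/3
\end{array}
\]
For fixed $L$ the formula \eqref{eq:goal} is false, by the Rudnick--Sarnak theorem and H\"older's inequality. So for $k=3,4$ our range is optimal up to the power of the logarithm. The possibility of reaching $L>N^\eps$ when $k=3$ was raised in \cite[Section 7]{TW}.

The limiting exponent $1/3$ reflects a statement about individual arcs, with no average over $Y$.

\begin{Theorem}[All short arcs]\label{thm:all}
Let $0<\eps<1/100$. For almost all $\alpha\in[0,1]$ the following hold, uniformly over arcs $I\subset\T$ of length $L/N$.
\begin{enumerate}
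\item[(i)] If $N^{1/3+\eps}\le L\le N$, then $|\{n\le N:\alpha n^2\bmod1\in I\}|=(1+o(1))L$.
\item[(ii)] If $1\le L\le N^{1/3+\eps}$, then $|\{n\le N:\alpha n^2\bmod1\in I\}|\ll_{\alpha,\eps}N^{2/9+\eps}L^{1/3}$.
\end{enumerate}
\end{Theorem}

In particular, for almost all $\alpha$ the largest gap between the $N$ points is $O(N^{-2/3+\eps})$, and no arc of length $1/N$ contains more than $O(N^{2/9+\eps})$ of them.

Theorem \ref{thm:main} may also be expressed through correlation functions.

\begin{Definition}[Correlation functions]
Let $\{t\}_{\sgn}$ be the representative of $t\bmod1$ in $(-1/2,1/2]$. For compactly supported $g:\R^{k-1}\to[0,1]$, put
\[
R_k(\alpha,L,N,g)=\frac1N\sum_{\substack{x_1,\dots,x_k\le N\\ \text{distinct}}}g\Big(\frac NL\{\alpha(x_1^2-x_2^2)\}_{\sgn},\dots,\frac NL\{\alpha(x_{k-1}^2-x_k^2)\}_{\sgn}\Big).
\]
\end{Definition}

\begin{Theorem}[Higher correlations]\label{thm:corr}
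Let $k\ge3$ and $\eps>0$. For almost all $\alpha\in[0,1]$ and every continuous compactly supported $g:\R^{k-1}\to[0,1]$,
\[
R_k(\alpha,L,N,g)=L^{k-1}\Big(\int g(\mathbf w)\,d\mathbf w+o(1)\Big)
\]
as $N\to\infty$, uniformly for $L_{k,\eps}(N)\le L\le N^{1-\eps}$.
\end{Theorem}

Let us place these results among related work. Technau and Walker, building on \cite{RSZ01,HB10}, replace $\alpha$ by a rational number and count solutions of congruences. Lutsko uses bounds for Weyl sums. His theorem holds for every $\alpha$ of irrationality exponent $2$, whereas ours are purely metric. For recent work on the pair correlation of individual dilates see Hille \cite{Hi}, and for the sequences $\alpha n^d$ see Lutsko, Rome and Technau \cite{LRT}. For an arbitrary set of $N$ integers, Konyagin, Ruzsa and Schlag \cite{KRS} showed that a typical dilate has $O(N^{1/3+\eps})$ points in each arc of length $1/N$. Knudsen \cite{Kn} proved a similar bound for linear hashing.

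Our approach is to treat $\alpha$ and $Y$ as jointly random. The points then become pairwise independent, so $W$ is usually close to $L$, and the whole difficulty lies in the upper tail. The tail contribution is non-negative, so a first moment in $\alpha$ is enough to control it. We therefore never need the variance of $R_k$, which is known to be too large at small scales (see \cite[Section 4]{RS98} and \cite[Appendix C]{TW}).

For $k=3$ it suffices to integrate the non-negative quantity $W(W-L)^2$. For larger $k$ we use two further ingredients. The first is that multiplying $(\alpha,Y)$ by a prime $p$ turns a cluster into a cluster in an arc $p$ times as long. This map expands measure by $p^2$, and we show that there is little overlap, even between different primes. Tight clusters are thus much rarer than loose ones. Dilation by primes is also the main device in Knudsen's proof \cite{Kn}. He counts close pairs, while we count lattice triangles and use their areas to control the overlap. The second ingredient is a fourth moment bound, which is essentially sharp for $L\ge N^{1/3}$. It rests on the method of plane sections used by Browning and Heath-Brown \cite{BHB18} to count points on quadric surfaces.

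Section \ref{sec:red} reduces Theorems \ref{thm:main} and \ref{thm:all} to tail estimates. These are proved in Section \ref{sec:tail}, subject to three lemmas which occupy Sections \ref{sec:gcd}--\ref{sec:dil}. Section \ref{sec:concl} records what remains open, and Theorem \ref{thm:corr} is deduced in Appendix \ref{app}.

\medskip
\noindent\textbf{Notation}: We write $\|t\|$ for the distance from $t$ to $\Z$, $\tau$ for the divisor function, and $|\bx|$ for the maximum norm. A bound containing $N^{o(1)}$ is one that holds with $N^\eps$ in its place for every $\eps>0$, the implied constant depending on $\eps$. Variables such as $n\le N$ run over positive integers.

\section{Reduction to tail estimates}\label{sec:red}

Let $\mu$ be the Haar probability measure on $\T^2$, and define
\[
V_L(\alpha,y)=V_{L,N}(\alpha,y)=|\{n\le N:\|\alpha n^2-y\|\le L/(2N)\}|.
\]
For each $\alpha$, the variables $V_L(\alpha,Y)$ and $W_{\alpha,L,N}$ have the same law. Everything will follow from the next result.

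\begin{Theorem}[Tail estimates]\label{thm:tail}
Let $N\ge2$ and $1\le L\le N$.
\begin{enumerate}
\item[(a)] We have $\int(V_L-L)^2\,d\mu\le L$ and $\int_{V_L\ge2L}V_L^3\,d\mu\ll L^2$.
\item[(b)] If $0<\eta\le1$ and $X\ge\eta L$, then
\[
\mu(|V_L-L|\ge X)\ll_\eta N^{o(1)}\,\frac{L^2+N^{1/3}L}{X^4}.
\]
\item[(c)] If $2L\le M\le N^{1/4}L^{1/3}$, then
\[
\mu(V_L\ge M)\ll L^3\min\Big(\frac{\log N}{M^4},\ N^{o(1)}\,\frac{M+N^{1/3}}{M^6}\Big).
\]
\end{enumerate}
\end{Theorem}

We apply these estimates along a sparse set of parameters. For $0<\eta<1/10$, let $\Gamma_\eta$ be the set of pairs $(N,L)$ with
\[
N=\lceil(1+\eta)^j\rceil,\qquad L=N(1+\eta)^{-i}\ge1\qquad(i\ge0,\ j\ge1).
\]
Each $N$ occurs with $O_\eta(\log N)$ values of $L$. The function $V_{L,N}$ is non-decreasing in the two parameters $N$ and $L/N$. Hence, if $N$ is large and $2\le L\le N$, there are $(N^\pm,L^\pm)\in\Gamma_\eta$ with
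\begin{equation}\label{eq:sand}
V_{L^-,N^-}\le V_{L,N}\le V_{L^+,N^+},\qquad N^\pm=(1+O(\eta))N,\quad L^\pm=(1+O(\eta))L.
\end{equation}
The upper pair exists for $1\le L\le2$ as well.

\begin{proof}[Deduction of Theorem \ref{thm:all} from Theorem \ref{thm:tail}]
(i) Let $(N,L)\in\Gamma_\eta$ with $N$ large and $L\ge N^{1/3+\eps/2}$. If $V_L(\alpha,y)\ge(1+3\eta)L$ for some $y$, then $(1+\eta)L\le N$, and $V_{(1+\eta)L}(\alpha,\cdot)\ge(1+3\eta)L$ on an arc of length $\eta L/N$. Likewise, if $V_L(\alpha,y)\le(1-3\eta)L$, then $V_{(1-\eta)L}(\alpha,\cdot)\le(1-3\eta)L$ on such an arc. By part (b), the set of $\alpha$ with $\max_y|V_L(\alpha,y)-L|\ge3\eta L$ has measure
\[
\ll_\eta\frac NL\cdot N^{o(1)}\,\frac{L^2+N^{1/3}L}{L^4}\ll_{\eta,\eps}N^{-\eps}.
\]
This is summable over $\Gamma_\eta$. Now use the Borel--Cantelli lemma and \eqref{eq:sand}, and let $\eta\to0$ through a sequence.

(ii) Fix a small $\eta$. Let $(N,L)\in\Gamma_\eta$ with $L\le2N^{1/3+\eps}$, and put $M=N^{2/9+\eps}L^{1/3}$. For large $N$ we have $4L\le M\le N^{1/4}L^{1/3}$ and $M\le N^{1/3+2\eps}$. If $V_L(\alpha,y)\ge M$ for some $y$, then $V_{2L}(\alpha,\cdot)\ge M$ on an arc of length $L/N$. By part (c), the set of such $\alpha$ has measure
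\[
\ll\frac NL\cdot\frac{L^3N^{1/3+2\eps+o(1)}}{M^6}=N^{-4\eps+o(1)}.
\]
The Borel--Cantelli lemma and \eqref{eq:sand} again finish the proof.
\end{proof}

\begin{proof}[Deduction of Theorem \ref{thm:main} from Theorem \ref{thm:tail}]
Let $0<\kappa<1/100$ be small in terms of $k$ and $\eps$, and suppose that $\alpha$ satisfies Theorem \ref{thm:all} with $\kappa$ in place of $\eps$. Part (i) of that theorem settles the range $L\ge N^{1/3+\kappa}$. For $1\le L\le N^{1/3+\kappa}$ and large $N$, part (ii) gives
\[
\max_yV_L(\alpha,y)\le M_1:=N^{2/9+2\kappa}L^{1/3}.
\]
We have $|V_L-L|\le L$ when $V_L<2L$, and $|V_L-L|\le V_L$ otherwise. So $L^{-k}\E|W_{\alpha,L,N}-L|^k$ is at most
\[
F_{L,N}(\alpha):=\frac1{L^2}\int_\T(V_L-L)^2\,dy+\frac1{L^k}\int_\T V_L^k\,1_{2L\le V_L\le M_1}\,dy.
\]

We integrate $F_{L,N}$ over all $\alpha$. By part (a) of Theorem \ref{thm:tail}, the first term contributes at most $1/L$, and for $k=3$ the second contributes $O(1/L)$. For $k\ge4$ the second contributes
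\[
\ll_kL^{-k}\sum_MM^k\mu(V_L\ge M),
\]
where $M$ runs over the $O(\log N)$ numbers $2^jL\in[2L,M_1]$. Since $M_1\le N^{1/4}L^{1/3}$ and $M_1\le N^{1/3+3\kappa}$, part (c) gives
\[
\mu(V_L\ge M)\ll_\kappa L^3\min(M^{-4}\log N,\ M^{-6}N^{1/3+4\kappa}).
\]
We use the first bound for $k=4$, the geometric mean of the two for $k=5$, and the second for $k\ge6$, together with $M^{k-6}\le M_1^{k-6}$. The outcome is
\[
\int_0^1F_{L,N}(\alpha)\,d\alpha\ll_{k,\kappa}\frac1L+\begin{cases}
0&\text{if }k=3,\\
(\log N)^2L^{-1}&\text{if }k=4,\\
N^{1/6+O(\kappa)}L^{-2}&\text{if }k=5,\\
N^{(2k-9)/9+O_k(\kappa)}L^{-(2k-3)/3}&\text{if }k\ge6.
\end{cases}
\]

Sum this over $(N,L)\in\Gamma_\eta$ with $L_{k,\eps/2}(N)\le L\le N^{1/3+\kappa}$. For fixed $N$ the sums over $L$ are geometric, and they total $O_{k,\eps,\eta}((\log N)^{-1-\eps/2})$ if $\kappa$ is small enough. This is summable over $N=\lceil(1+\eta)^j\rceil$. Hence, for almost all $\alpha$, the series $\sum F_{L,N}(\alpha)$ converges and its terms tend to zero.

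Writing $\|\cdot\|_k$ for the $L^k$ norm in $y$, we have shown that $\|V_{L,N}-L\|_k=o(L)$ along all pairs in $\Gamma_\eta$ with $L\ge L_{k,\eps/2}(N)$. For a general pair with $L\ge L_{k,\eps}(N)$ and $N$ large, both pairs in \eqref{eq:sand} are of this kind, and so
\[
\|V_{L,N}-L\|_k\le\sum_\pm\big(\|V_{L^\pm,N^\pm}-L^\pm\|_k+|L^\pm-L|\big)\le(O(\eta)+o(1))L.
\]
Letting $\eta\to0$ through a sequence gives the first assertion. The second follows by Minkowski's inequality.
\end{proof}

\section{Proof of Theorem \ref{thm:tail}}\label{sec:tail}

From now on $\delta=L/N$. For $n_1<n_2<n_3$ we write
\begin{equation}\label{eq:abH}
n_2^2-n_1^2=da,\qquad n_3^2-n_2^2=db,\qquad H(\mathbf n)=a+b,
\end{equation}
where $d,a,b$ are positive integers and $\gcd(a,b)=1$. Part (a) needs the following estimate, which is proved in Section \ref{sec:gcd}.

\begin{Lemma}\label{lem:gcd}
We have $\displaystyle G(N):=\sum_{n_1<n_2<n_3\le N}\frac1{H(\mathbf n)}\ll N^{3/2+o(1)}$.
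\end{Lemma}

\begin{proof}[Proof of part (a)]
Let $\psi(t)=1_{\|t\|\le\delta/2}-\delta$, so that $V_L-L=\sum_{n\le N}\psi(\alpha n^2-y)$. If $m\ne n$, then $(\alpha,y)\mapsto(\alpha m^2-y,\alpha n^2-y)$ is a surjective endomorphism of $\T^2$, and so it preserves $\mu$. The variables $\alpha n^2-y$ are therefore uniform and pairwise independent. This gives $\int(V_L-L)^2\,d\mu=N\delta(1-\delta)\le L$.

Next expand $\int(V_L-L)^3\,d\mu$. The terms with three equal indices contribute at most $L$, and those with exactly two equal indices vanish. Suppose that $n_1<n_2<n_3$. The integer solutions of $\sum h_i=\sum h_in_i^2=0$ are the multiples of $(b,-H,a)$, where $H=H(\mathbf n)$. Approximating $\psi$ by its Fej\'er means, we obtain
\[
\int\prod_{i=1}^3\psi(\alpha n_i^2-y)\,d\mu=\sum_{j\ne0}\widehat\psi(jb)\widehat\psi(-jH)\widehat\psi(ja).
\]
Since $|\widehat\psi(h)|\le\min(\delta,1/|h|)$ and $\max(a,b)\ge H/2$, the right-hand side is
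\[
\ll\delta\int_0^\infty\min\Big(\delta,\frac2{tH}\Big)^2dt\ll\frac{\delta^2}H.
\]
By Lemma \ref{lem:gcd},
\[
\int V_L(V_L-L)^2\,d\mu=\int(V_L-L)^3\,d\mu+L\int(V_L-L)^2\,d\mu\ll L+\delta^2G(N)+L^2\ll L^2.
\]
The integrand on the left is non-negative, and it is at least $V_L^3/4$ when $V_L\ge2L$.
\end{proof}

For part (b), let $\mathcal N(K,N)$ be the number of pairs $\bh,\bx\in\Z^4$ with $0<|h_i|\le K$, $1\le x_i\le N$ and
\begin{equation}\label{eq:quad}
h_1+h_2+h_3+h_4=0,\qquad h_1x_1^2+h_2x_2^2+h_3x_3^2+h_4x_4^2=0.
\end{equation}
The diagonal solutions show that $\mathcal N(K,N)\gg K^2N^2$. In Section \ref{sec:count} we prove that this is essentially the true size when $K\le N^{2/3}$.

\begin{Lemma}\label{lem:count}
For real $K,N\ge1$ we have $\mathcal N(K,N)\ll(KN)^{o(1)}(K^2N^2+K^3N^{4/3})$.
\end{Lemma}

\begin{proof}[Proof of part (b)]
We may assume that $\delta<1$. Put $K=\lceil2/(\eta\delta)\rceil\ll_\eta N$. Selberg's construction \cite[Chapter 1]{Mo} gives real trigonometric polynomials $S^\pm$ of degree at most $K$ with
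\[
S^-(t)\le1_{\|t\|\le\delta/2}\le S^+(t),\qquad\widehat{S^\pm}(0)=\delta\pm\frac1{K+1}.
\]
These properties imply that every Fourier coefficient of $S^\pm$ has modulus at most $2\delta$. Let
\[
U^\pm(\alpha,y)=\sum_{n\le N}\big(S^\pm(\alpha n^2-y)-\widehat{S^\pm}(0)\big).
\]
Then $U^--\eta L/2\le V_L-L\le U^++\eta L/2$. So $|V_L-L|\ge X$ forces $\max_\pm|U^\pm|\ge X/2$. By orthogonality and Lemma \ref{lem:count},
\[
\int(U^\pm)^4\,d\mu\le(2\delta)^4\mathcal N(K,N)\ll_\eta N^{o(1)}(L^2+N^{1/3}L),
\]
and Markov's inequality completes the proof.
\end{proof}

Parts (a) and (b) lose much when a cluster is far larger than its expected size. The last lemma, proved in Section \ref{sec:dil}, moves such a cluster to the scale at which it is only twice its expected size.

\begin{Lemma}\label{lem:dil}
There is an absolute constant $C_0$ such that, if $N\ge2$, $L\ge1$ and $C_0L\log N\le M\le N$, then
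\[
M^3\mu(V_L\ge M)\ll\frac{L^3\log N}{M^3}\int_{V_{M/2}\ge M}V_{M/2}^3\,d\mu+\delta^2G(N).
\]
\end{Lemma}

\begin{proof}[Proof of part (c)]
Suppose first that $M<C_0L\log N$. Then part (a) gives
\[
\mu(V_L\ge M)\ll L^2M^{-3}\ll L^3M^{-4}\log N.
\]
Part (b), with $\eta=1$ and $X=M/2$, gives the other bound, because $M/L\ll\log N$.

Now suppose that $M\ge C_0L\log N$. Apply parts (a) and (b) with $M/2$ in place of $L$, using (b) on each dyadic range of values of $V_{M/2}$. This yields
\begin{equation}\label{eq:loose}
\int_{V_{M/2}\ge M}V_{M/2}^3\,d\mu\ll\min\big(M^2,\ N^{o(1)}(M+N^{1/3})\big).
\end{equation}
The hypothesis $M\le N^{1/4}L^{1/3}$ implies $M/L\le N^{1/4}$ and $M^3/L\le N^{3/4}$. Hence, by Lemma \ref{lem:gcd},
\[
\delta^2G(N)\ll\frac{L^3}{M^3}\cdot\frac{M^3}LN^{-1/2+o(1)}\ll\frac{L^3}{M^3}\min(M^2,N^{1/3}).
\]
Inserting these two bounds into Lemma \ref{lem:dil} proves (c).
\end{proof}

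\section{Proof of Lemma \ref{lem:gcd}}\label{sec:gcd}

We keep the notation \eqref{eq:abH}, and consider first the triples with $H\le N^{1/2}$. They satisfy $bn_1^2+an_3^2=Hn_2^2$, that is,
\[
(bn_1)^2+ab\,n_3^2=bHn_2^2.
\]
An imaginary quadratic field has at most $6\tau(m)$ integers of norm $m$. So $a$, $b$ and $n_2$ determine $(n_1,n_3)$ up to $O(N^{o(1)})$ choices. There are fewer than $H$ pairs $(a,b)$ for each $H$, and these triples therefore contribute $O(N^{3/2+o(1)})$.

For the triples with $H>N^{1/2}$, fix $n_1<n_3$ and the divisor $d$ of $n_3^2-n_1^2$. This fixes $H=(n_3^2-n_1^2)/d$. Since $d\mid n_2^2-n_1^2$, we may write $d=d_1d_2$ with $d_1\mid n_2-n_1$ and $d_2\mid n_2+n_1$. Fix this factorisation too, and put $e=\gcd(d_1,d_2)$. Then $n_2$ is determined modulo $d/e$.

If any such $n_2$ exists, then $e\mid2n_1$. As $e^2\mid n_3^2-n_1^2$, we also get $e\mid2n_3$, and so $e\le2\gcd(n_1,n_3)$. The sum of $1/H$ over the admissible $n_2$ is thus at most
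\[
\frac1H\Big(1+\frac{e(n_3-n_1)}d\Big)\le N^{-1/2}+\frac{2\gcd(n_1,n_3)}{n_3}.
\]
There are $O(N^{o(1)})$ choices of $(d_1,d_2)$, and $\sum_{n_1<n_3}\gcd(n_1,n_3)\le n_3\tau(n_3)$ for each $n_3$. Summing over $n_1$ and $n_3$ gives $O(N^{3/2+o(1)})$. \qed

\section{Proof of Lemma \ref{lem:count}}\label{sec:count}

It is enough to count the solutions of \eqref{eq:quad} with $\bh$ and $\bx$ both primitive. The general case follows on replacing $(K,N)$ by $(K/r,N/s)$ and summing over $r$ and $s$, since all exponents in the bound exceed $1$. Given $\bh$, put
\[
Q(\bx)=\sum_{i=1}^4h_ix_i^2,\qquad\Delta=h_1h_2h_3h_4.
\]

By the divisor bound, $\Delta$ is a square for only $O(K^{2+o(1)})$ vectors $\bh$. For any $\bh$, orthogonality and H\"older's inequality bound the number of zeros of $Q$ in $[1,N]^4$ by
\[
\int_0^1\Big|\sum_{x\le N}e^{2\pi i\theta x^2}\Big|^4d\theta\ll N^{2+o(1)}.
\]
So square values of $\Delta$ make an acceptable contribution, and we assume henceforth that $\Delta$ is not a square.

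The main theorem of \cite{BHB18} requires the square-full part of $\Delta$ to be small, and it excludes too many $\bh$ for our purpose. We use instead the following steps from its proof. (For related uniform bounds on quadrics, see \cite{BV}.) For primitive $\bc\in\Z^4$, let $\Lambda_\bc=\{\bx\in\Z^4:\bc\cdot\bx=0\}$, a lattice of rank $3$ and determinant $\asymp|\bc|$. Let $A_\bc$ be the matrix of $Q$ in a basis of $\Lambda_\bc$, and let $D_\bc$ be the greatest common divisor of the $2\times2$ minors of $A_\bc$. Neither $\det A_\bc$ nor $D_\bc$ depends on the basis.

\begin{enumerate}
\item[(F1)] \cite[Lemma 2.1]{BHB18}. Every $\bx\in\Z^4$ with $|\bx|\le N$ lies in $\Lambda_\bc$ for some primitive $\bc$ with $|\bc|\ll N^{1/3}$.

\item[(F2)] \cite[Lemmas 2.2 and 2.7]{BHB18}. If $\det A_\bc\ne0$, then the real solutions of $Q(\bx)=\bc\cdot\bx=0$ with $|\bx|\le N$ are covered by $O(\log(2+|\bc|^2K^3))$ ellipsoids in $\bc^\perp$, centred at the origin, each of volume
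\[
\ll\frac{|\det A_\bc|\,K^3N^3}{|\bc|^2|\Delta|^{3/2}}.
\]

\item[(F3)] \cite[Lemma 2.4]{BHB18}. For each such ellipsoid $\mathcal E$ there is a basis of $\Lambda_\bc$ in which the points of $\Lambda_\bc\cap\mathcal E$ have coordinates $|z_i|\le B_i$, where $B_1B_2B_3\ll\operatorname{vol}(\mathcal E)/|\bc|$.

\item[(F4)] \cite[Corollary 2]{BHB05}. Let $A$ be a non-singular symmetric $3\times3$ integer matrix whose $2\times2$ minors have greatest common divisor $D$. The number of primitive zeros of $\mathbf z^TA\mathbf z$ with $|z_i|\le B_i$ is
\[
\ll\tau(|\det A|)\Big(1+\Big(\frac{B_1B_2B_3D^{3/2}}{|\det A|}\Big)^{1/3}\Big).
\]
This is stated there for $B_i\ge1$. If some $B_i<1$, the zeros lie on a projective line and there are at most four of them.
\end{enumerate}

Let $|\bc|\ll N^{1/3}$. If $\det A_\bc\ne0$, then (F2)--(F4) show that the number of primitive zeros of $Q$ in $\Lambda_\bc$ with $|\bx|\le N$ is
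\begin{equation}\label{eq:conic}
\ll(KN)^{o(1)}\Big(1+\frac{KND_\bc^{1/2}}{|\bc|\,|\Delta|^{1/2}}\Big).
\end{equation}
If $\det A_\bc=0$, choose a non-zero $\mathbf v$ in the radical of $Q$ restricted to $\Lambda_\bc$. A zero in $\Lambda_\bc$ not proportional to $\mathbf v$ would span with $\mathbf v$ a rational plane on which $Q$ vanishes. Then $Q$ would be a sum of two hyperbolic planes, and $\Delta$ would be a square. So \eqref{eq:conic} holds in this case too.

It remains to average $D_\bc^{1/2}$. Since $\bx$ has positive entries, we need only those $\bc$ for which $J=\{i:c_i\ne0\}$ has at least two elements.

\begin{Lemma}\label{lem:minors}
If $|J|\ge2$, then $D_\bc$ divides both $\Delta$ and $\prod_{i\in J}c_i\prod_{i\notin J}h_i$.
\end{Lemma}

\begin{proof}
Consider the $5\times5$ matrix
\[
\mathbf B=\begin{pmatrix}\operatorname{diag}(\bh)&\bc\\ \bc^T&0\end{pmatrix}.
\]
Extend a basis of $\Lambda_\bc$ to a basis of $\Z^4$ by a vector $\mathbf e$ with $\bc\cdot\mathbf e=1$. In this basis the border becomes $(0,0,0,1)$. Integral row and column operations then reduce $\mathbf B$ to $A_\bc\oplus\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. It follows that $D_\bc$ divides every $4\times4$ minor of $\mathbf B$.

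Deleting the last row and column gives $D_\bc\mid\Delta$. Deleting row $i$ and column $j$ gives
\begin{equation}\label{eq:minor}
D_\bc\mid c_ic_jh_lh_m\qquad\text{whenever }\{i,j,l,m\}=\{1,2,3,4\}.
\end{equation}
Let $p$ be a prime. The vector $\bh$ is primitive and its entries sum to zero, so at least two of them are prime to $p$. We can therefore choose $\{l,m\}$ to consist of all the indices outside $J$, together with $|J|-2$ indices in $J$ at which $\bh$ is prime to $p$. For this choice, \eqref{eq:minor} shows that the power of $p$ in $D_\bc$ divides $\prod_{i\in J}c_i\prod_{i\notin J}h_i$.
\end{proof}

By Lemma \ref{lem:minors}, $D_\bc\le K^{4-|J|}\prod_{i\in J}\gcd(c_i,\Delta)$. Also $\sum_{0<|c|\le C}\gcd(c,\Delta)\le2C\tau(|\Delta|)$. So, for $C\ge1$,
\[
\sum_{\substack{|\bc|\le C\\ |J|\ge2}}D_\bc^{1/2}\ll K^{o(1)}(C^4+C^3K^{1/2}+C^2K)\ll K^{o(1)}(C^4+C^2K).
\]
We now sum \eqref{eq:conic} over dyadic ranges of $|\bc|\ll N^{1/3}$. By (F1), the number of primitive zeros of $Q$ in $[1,N]^4$ is
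\begin{equation}\label{eq:oneform}
\ll(KN)^{o(1)}\Big(N^{4/3}+\frac K{|\Delta|^{1/2}}\big(N^2+KN^{4/3}\big)\Big).
\end{equation}

There are $O(K^3)$ vectors $\bh$. For fixed $h_1,h_2$, the Cauchy--Schwarz inequality gives
\[
\sum_{h_3+h_4=-h_1-h_2}|h_3h_4|^{-1/2}\ll\log2K,
\]
and hence $\sum_\bh|\Delta|^{-1/2}\ll K\log2K$. Summing \eqref{eq:oneform} over $\bh$ proves Lemma \ref{lem:count}. \qed

\section{Proof of Lemma \ref{lem:dil}}\label{sec:dil}

We identify $\T^2$ with $[0,1)^2$, and attach to $(\alpha,y)$ the set of lattice points
\[
\mathcal S_L(\alpha,y)=\{(n^2,m)\in\Z^2:\ n\le N,\ |\alpha n^2-y-m|\le L/(2N)\}.
\]
For $L<N$ it has exactly $V_L(\alpha,y)$ elements. A \emph{triangle} is a three-element subset $\sigma=\{(u_i,m_i)\}_{i=1}^3$ of $\Z^2$, and we write
\[
\mathcal A(\sigma)=|(u_2-u_1)(m_3-m_1)-(u_3-u_1)(m_2-m_1)|
\]
for twice its area. If $\sigma\subset\mathcal S_L(\alpha,y)$ and $t_i=\alpha u_i-y-m_i$, then
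\begin{equation}\label{eq:area}
\mathcal A(\sigma)=|(u_2-u_1)(t_3-t_1)-(u_3-u_1)(t_2-t_1)|\le2N^2.
\end{equation}
We first show that triangles of area zero are rare.

\begin{Lemma}\label{lem:flat}
Let $Z(\alpha,y)$ be the number of triangles $\sigma\subset\mathcal S_L(\alpha,y)$ with $\mathcal A(\sigma)=0$. Then $\int Z\,d\mu\le\delta^2G(N)$.
\end{Lemma}

\begin{proof}
Fix $n_1<n_2<n_3$, with $a$ and $H$ as in \eqref{eq:abH}. Let $\Omega\subset\T^2$ be the set on which these three indices give such a triangle. By \eqref{eq:area}, on $\Omega$ the value of $\alpha n_2^2-y$ modulo $1$ is determined by the values of $\alpha n_1^2-y$ and $\alpha n_3^2-y$ modulo $1$.

Translating $(\alpha,y)$ by $j(1,n_1^2)/(n_3^2-n_1^2)$ fixes the latter two values and adds $ja/H$ to the former. Since $\gcd(a,H)=1$, the translates of $\Omega$ with $0\le j<H$ are disjoint. They all lie in the set where $\|\alpha n_1^2-y\|\le\delta/2$ and $\|\alpha n_3^2-y\|\le\delta/2$, which has measure $\delta^2$. Hence $\mu(\Omega)\le\delta^2/H$.
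\end{proof}

Put $T=M/(4L)$, and let $\mathcal P$ be the set of primes in $(T,2T]$. A positive integer not exceeding $2N^2$ has at most
\[
\nu=\frac{\log(2N^2)}{\log T}
\]
prime factors in $\mathcal P$. We have $|\mathcal P|\gg T/\log T$ and $T\ge(C_0/4)\log N$. So if $C_0$ is large enough, then
\begin{equation}\label{eq:primes}
|\mathcal P|\ge2\nu\qquad\text{and}\qquad\frac\nu{|\mathcal P|}\ll\frac{\log N}T.
\end{equation}
For $p\in\mathcal P$ define
\[
f_p(\alpha,y)=1_{V_L(\alpha,y)\ge M}\cdot|\{\text{triangles }\sigma\subset\mathcal S_L(\alpha,y):p\nmid\mathcal A(\sigma)\}|.
\]
We shall estimate $\Sigma=\sum_{p\in\mathcal P}\int f_p\,d\mu$ from both sides.

For the lower bound, note that $\mathcal S_L$ contains at least $M^3/12$ triangles when $V_L\ge M$, since $M$ is large. Each triangle of non-zero area is counted for at least $|\mathcal P|-\nu\ge|\mathcal P|/2$ primes. By Lemma \ref{lem:flat},
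\begin{equation}\label{eq:lower}
\Sigma\ge\frac{|\mathcal P|}2\Big(\frac{M^3}{12}\mu(V_L\ge M)-\delta^2G(N)\Big).
\end{equation}

For the upper bound, cut $[0,1)^2$ into $p^2$ equal squares and rescale each of them. This gives
\begin{equation}\label{eq:rescale}
\Sigma\le\frac1{T^2}\int_{[0,1)^2}\sum_{p\in\mathcal P}\ \sum_{0\le r,s<p}f_p\Big(\frac{\beta+r}p,\frac{z+s}p\Big)\,d\beta\,dz.
\end{equation}
Fix $(\beta,z)$. If $\alpha=(\beta+r)/p$ and $y=(z+s)/p$, then
\[
\beta u-z-(pm-ru+s)=p(\alpha u-y-m).
\]
Since $pL\le M/2$, the map
\[
\phi_{p,r,s}(u,m)=(u,\ pm-ru+s)
\]
sends $\mathcal S_L(\alpha,y)$ injectively into $\mathcal S_{M/2}(\beta,z)$. In particular, the integrand in \eqref{eq:rescale} vanishes unless $V_{M/2}(\beta,z)\ge M$.

The integrand counts quadruples $(p,r,s,\sigma)$ with $p\nmid\mathcal A(\sigma)$. Each of them gives a triangle $\sigma'=\phi_{p,r,s}(\sigma)\subset\mathcal S_{M/2}(\beta,z)$. We claim that a given $\sigma'$ arises from at most $\nu$ quadruples.

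First, $\mathcal A(\sigma')=p\mathcal A(\sigma)$ is non-zero, divisible by $p$, and at most $2N^2$ by \eqref{eq:area}. This leaves at most $\nu$ choices for $p$. Next, since $p\nmid\mathcal A(\sigma)$, the first coordinates of the vertices of $\sigma$ are not all congruent modulo $p$. These are also the first coordinates of the vertices of $\sigma'$. Every vertex $(u,m')$ of $\sigma'$ satisfies
\[
m'\equiv s-ru\pmod p,
\]
so two vertices with incongruent $u$ determine $r$ and $s$. Finally, $\sigma=\phi_{p,r,s}^{-1}(\sigma')$. This proves the claim, and therefore
\begin{equation}\label{eq:upper}
\Sigma\le\frac\nu{T^2}\int_{V_{M/2}\ge M}V_{M/2}^3\,d\mu.
\end{equation}

Comparing \eqref{eq:lower} with \eqref{eq:upper} and using \eqref{eq:primes}, we find that
\[
M^3\mu(V_L\ge M)\ll\frac{\log N}{T^3}\int_{V_{M/2}\ge M}V_{M/2}^3\,d\mu+\delta^2G(N).
\]
As $T=M/(4L)$, this is Lemma \ref{lem:dil}. \qed

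\section{Concluding remarks}\label{sec:concl}

One expects \eqref{eq:goal} to hold for every $k$ as soon as $L\to\infty$, and we have not proved this. For $k=3,4$ we miss it by a power of $\log N$. One logarithm is spent on the sum over dyadic values of $N$. For $k=4$, Lemma \ref{lem:dil} and the sum over cluster sizes each cost one more. Our argument gives no asymptotic formula for fixed $L$, which is the setting of Conjecture \ref{conj}, and it exhibits no explicit $\alpha$.

For $k\ge5$ the range $L\ge N^\eps$ is not reached. The limitation lies in \eqref{eq:loose}, which concerns arcs holding twice their expected number $L$ of points. We bound the probability of this event by $\min(L^{-1},N^{1/3+o(1)}L^{-3})$ for $L\le N^{1/3}$, and this improves on Chebyshev's inequality only beyond $L=N^{1/6}$. If the term $K^3N^{4/3}$ in Lemma \ref{lem:count} could be omitted for all $K\ll N$, then the integral in \eqref{eq:loose} would be $O(N^{o(1)}M)$. The same argument would then give the fifth moment for $L\ge N^\eps$.

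\appendix
\section{From moments to correlation functions}\label{app}

Here we prove Theorem \ref{thm:corr}. Let $\alpha$ satisfy Theorem \ref{thm:main} with $\eps/2$ in place of $\eps$, and note that $\delta=L/N\le N^{-\eps}$. For $\mathbf t\in\T^k$ put
\[
\Phi_g(\mathbf t)=g\big(\delta^{-1}\{t_1-t_2\}_{\sgn},\dots,\delta^{-1}\{t_{k-1}-t_k\}_{\sgn}\big),
\]
and let $\mathcal R=\sum_{x_1,\dots,x_k\le N}\Phi_g(\alpha x_1^2,\dots,\alpha x_k^2)$.

Fix $0<\eta<1$. Let $g^+(\mathbf w)$ and $g^-(\mathbf w)$ be the maximum and minimum of $g(\mathbf w')$ over $|\mathbf w'-\mathbf w|\le\eta$. For large $N$ we have $\Phi_{g^-}(\mathbf t)\le\Phi_g(\mathbf s)\le\Phi_{g^+}(\mathbf t)$ whenever $\|t_i-s_i\|\le\eta\delta/2$ for all $i$. Integrating over $\mathbf t$, we see that $(\eta\delta)^k\mathcal R$ lies between the two quantities
\begin{multline*}
\int_{\T^k}\Phi_{g^\pm}(\mathbf t)\prod_{i=1}^kV_{\eta L}(\alpha,t_i)\,d\mathbf t\\
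=\delta^{k-1}\int_{\R^{k-1}}g^\pm(\mathbf w)\int_\T\prod_{i=1}^kV_{\eta L}\Big(\alpha,y+\delta\sum_{j=i}^{k-1}w_j\Big)\,dy\,d\mathbf w.
\end{multline*}
By Theorem \ref{thm:main}, each factor in the inner integral differs from $\eta L$ by $o(L)$ in the $L^k$ norm. H\"older's inequality shows that the inner integral is $(1+o(1))(\eta L)^k$, uniformly in $\mathbf w$. Since $\int g^\pm\to\int g$ as $\eta\to0$, we conclude that
\[
\mathcal R=NL^{k-1}\Big(\int g+o(1)\Big).
\]

It remains to remove the tuples with a repeated entry. In any tuple contributing to $\mathcal R$, the points $\alpha x_i^2$ lie within $O_g(\delta)$ of one another modulo $1$. So, for a suitable $C=C(g)$, the number of contributing tuples with a repeated entry is
\[
\ll_k\delta^{-1}\int_\T V_{CL}(\alpha,y)^{k-1}\,dy\ll_{k,g}NL^{k-2},
\]
by Theorem \ref{thm:main} and H\"older's inequality. This is $o(NL^{k-1})$, and Theorem \ref{thm:corr} follows. \qed

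\end{document}
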